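# Pose Localizability of Networks with Mutual Direction Measurements: A Complete Generic Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents in $\mathbb R^3$ measure the directions to their neighbors in body frames of unknown orientation. We determine exactly which undirected sensing graphs allow all positions and orientations to be recovered when the positions are generic. A graph with $n$ vertices determines the poses locally, up to a similarity, if and only if it is parallel rigid and has at least $3(n-1)/2$ edges. It determines them uniquely if and only if, in addition, a counting condition holds once certain pairs of degree-two vertices have been removed. Both criteria can be tested in polynomial time, and both extend to arbitrary networks with two or more leaders. In particular, if every follower has at least three neighbors, then the poses are uniquely determined exactly when the positions would be determined with all orientations known. Every 4-connected graph is uniquely localizable from any two leaders.

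## 1 Introduction

No localization law can succeed unless the measurements determine the state of the network. The basic question for a sensing model is therefore which graphs have this property [2]. For distances in the plane, the local question is answered by Laman's theorem [3] and the global one by Jackson and Jordán [4]. For directions expressed in a common frame, both are answered by Whiteley's theorem on parallel rigidity [5], also called bearing rigidity [6]. A camera, however, measures directions in its own frame, and the orientation of that frame is one of the unknowns.

In the plane, two agents that see each other can compute their relative orientation, so the problem reduces to the common-frame case [7]. In space they cannot, because the rotation about the line joining them is undetermined. Existing methods remove this freedom by imposing structure on the graph. Triangles are used in [8], and sufficient conditions for orientation localizability are given in [7, 9]. Tran, Anderson and Ahn [1] localize networks with two leaders in which every follower has two earlier neighbors, and they leave general graphs open. The observer of [10] assumes the same topology.

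For general graphs, infinitesimal bearing rigidity in $SE(3)$ is known as a rank condition on a matrix that depends on the poses [11, 12]. It has recently been related to angle rigidity and used for locally convergent estimation [13]. The study [14] of planar angle constraints notes that a graphical condition for body-frame bearing rigidity is still missing.

Uniqueness is harder than the rank condition. The equations are nonlinear, and a sparse network need not contain any follower that can be localized before the others. Moreover, an algebraic solution counts only if every agent lies on the correct half of each line of sight.

This paper settles both the local and the global question for all graphs, under the mutual sensing model of [1]. Theorem 1 characterizes local localizability. Theorem 2, the main result, characterizes unique localizability. The only obstruction to uniqueness in a locally localizable graph is a set of agents with exactly as many measurements as unknowns. The smallest such sets, called ears, are harmless. Once they are removed, any remaining such set causes ambiguity on an open set of positions. Theorem 3 gives the version with leaders.

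Several ideas come from distance rigidity. Stresses were used to compare equivalent generic frameworks by Connelly [15]. Finding a second solution by removing a constraint and following the resulting motion is due to Hendrickson [16]. The contraction of pinned vertices comes from the theory of Assur graphs [17], and the count for 4-connected graphs follows Lovász and Yemini [18]. The main new tool is a scalar attached to a stress, its *twist*, which is used in both directions of Theorem 2.

Section 2 gives the background and states the problems. Sections 3 and 4 treat local and unique localizability. Section 5 gives examples and Section 6 concludes. The longer proofs are in the appendices.

## 2 Preliminaries and Problem Formulation

We write $x\parallel y$ if $x\times y=0$, and $N(x)=x/\|x\|$. The matrix $\omega^\wedge$ is defined by $\omega^\wedge x=\omega\times x$.

A point of $\mathbb R^m$ is *generic* if its coordinates are algebraically independent over $\mathbb Q$. Almost all points are generic. We use two standard facts [19]:

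- A semialgebraic set defined over $\mathbb Q$ that contains a generic point contains a neighborhood of it.
- A semialgebraic family of nonempty sets, indexed by a nonempty open set, has a selection that is $C^1$ on a smaller nonempty open set.

### 2.1 Directions and poses

Agent $i$ has orientation $R_i\in SO(3)$ and position $p_i\in\mathbb R^3$. A *placement* $p=(p_i)$ consists of pairwise distinct points. The direction from $i$ to $j$ is $b_{ij}(p)=N(p_j-p_i)$. In the frame of agent $i$ it reads $R_i^\top b_{ij}(p)$.

### 2.2 Graph theory

Graphs are finite, simple and undirected. The sensing graph is $G=(V,E)$, with $n=|V|\ge3$. For $X\subseteq V$, let $e(X)$ be the number of edges with at least one end in $X$.

Let $H$ be a graph with at least two vertices and a placement $p$. A *redrawing* of $(H,p)$ is a family of vectors $x_i\in\mathbb R^3$ with

$$x_j-x_i\parallel p_j-p_i\qquad\text{for all } ij\in E(H). \tag{1}$$

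This is a system of $2|E(H)|$ linear equations. The *trivial* redrawings $x_i=cp_i+d$ always solve it, so its rank is at most $3|V(H)|-4$.

A *stress* of $(H,p)$ assigns to each edge a vector $s_{ij}=-s_{ji}$, orthogonal to $p_j-p_i$, such that $\sum_j s_{ij}=0$ at every vertex $i$. The last condition is equivalent to

$$\sum_{ij\in E(H)}s_{ij}\cdot(x_j-x_i)=0\qquad\text{for all }x. \tag{2}$$

Stresses are the linear dependencies among the equations (1).

Let $r(H)$ be the rank of (1) at a generic placement. The graph $H$ is *parallel rigid* if $r(H)=3|V(H)|-4$. It is *sparse* if $2|E(H')|\le3|V(H')|-4$ for every subgraph $H'$ with at least two vertices. We use Whiteley's theorem in its rank form.

**Lemma 1** ([5, Thm. 8.2.2]). *The number $r(H)$ is the minimum of $\sum_a(3|U_a|-4)$ over all families of vertex sets $U_a$, each of size at least two, such that every edge has both ends in some $U_a$. In particular, $r(H)=2|E(H)|$ if and only if $H$ is sparse.*

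### 2.3 Problem formulation

**Assumption 1.** For every edge $ij$, both $R_i^\top b_{ij}(p)$ and $R_j^\top b_{ji}(p)$ are measured.

**Assumption 2.** The true placement is generic. The orientations are arbitrary.

Poses $(R_i',q_i)$ give the same measurements as $(R_i,p_i)$ exactly when the rotations $Q_i=R_i'R_i^\top$ satisfy

$$Q_i\,b_{ij}(p)=Q_j\,b_{ij}(p)=b_{ij}(q)\qquad\text{for all } ij\in E. \tag{3}$$

We call $(Q,q)$ a *solution for $p$*. The placement $q$ need not be generic. A solution is *trivial* if all $Q_i$ equal one rotation $\bar Q$ and $q_i=c\bar Qp_i+d$ with $c>0$.

Linearizing (3) at $(I,p)$ gives, for each ordered pair of neighbors,

$$v_j-v_i-\omega_i\times(p_j-p_i)\parallel p_j-p_i. \tag{4}$$

A solution $(\omega,v)$ of (4) is a *motion*. It is *trivial* if $\omega_i=\bar\omega$ and $v_i=\bar\omega\times p_i+cp_i+d$ for all $i$.

**Definition 1.** The graph $G$ is *locally localizable* if every motion at a generic placement is trivial. It is *uniquely localizable* if every solution for every generic placement is trivial.

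These are generic infinitesimal and generic global bearing rigidity in $SE(3)$ [12]. The placements that have a nontrivial solution form a semialgebraic set defined over $\mathbb Q$. This set has measure zero if $G$ is uniquely localizable, and has nonempty interior otherwise.

**Definition 2.** A *leader-follower network* $(G,L)$ has a set $L\subseteq V$ of at least two leaders, whose poses are known. It is *locally localizable* if, at generic placements, the only motion vanishing on $L$ is zero. It is *uniquely localizable* if, for every generic $p$, the only solution agreeing with $(I,p)$ on $L$ is $(I,p)$.

No ordering of the followers is assumed.

**Problem 1.** Characterize the locally localizable graphs and networks.

**Problem 2.** Characterize the uniquely localizable graphs and networks.

## 3 Local Localizability

### 3.1 Circuits and their stresses

A *circuit* is a graph that is not sparse although all its proper subgraphs are. The triangle and $K_{2,3}$ are circuits. The *twist* of a stress $s$ of $(H,p)$ is

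$$\tau(s,p)=\sum_{ij\in E(H)}s_{ij}\cdot(p_i\times p_j).$$

Each term is independent of the order of $i$ and $j$. By (2), the twist is unchanged by translating $p$.

**Lemma 2.** *A circuit $C$ on $m$ vertices has $2|E(C)|=3m-3$. At a generic placement, its stresses are the multiples of a single stress, which is nonzero on every edge and has nonzero twist.*

**Proof.** By minimality, $m\ge3$ and $3m-3\le2|E(C)|\le3m-2$. Deleting a vertex of degree $\delta$ gives $2|E(C)|-2\delta\le3m-7$, so $\delta\ge2$. The average degree is less than three, so some vertex $u$ has degree two. Taking $\delta=2$ gives $2|E(C)|=3m-3$.

There are more equations in (1) than its rank, so a nonzero stress $s$ exists. Proper subgraphs are sparse, so by Lemma 1 no nonzero stress vanishes on an edge. Let $j,k$ be the neighbors of $u$. The vector $s_{uj}=-s_{uk}$ is normal to the plane through $p_j,p_u,p_k$. Hence the stress space has dimension one.

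Near $p$, the stress space is spanned by a vector of rational functions of the placement with rational coefficients. If the twist vanished at the generic point $p$, it would therefore vanish at all nearby placements. Move $p_u$ within the above plane by a small vector $\eta$ not parallel to $p_j-p_k$. Then $s$ remains a stress, and its twist changes by $s_{uj}\cdot(\eta\times(p_j-p_k))\ne0$. Thus $\tau(s,p)\neq0$. ∎

### 3.2 Characterization

**Theorem 1.** *The graph $G$ is locally localizable if and only if it is parallel rigid and $2|E|\ge3n-3$.*

**Proof.** Adding (4) for $(i,j)$ and $(j,i)$ shows that $(\omega_j-\omega_i)\times(p_j-p_i)$ is parallel to $p_j-p_i$, and hence zero. So in every motion, $\omega$ is a redrawing.

If $G$ is not parallel rigid, a nontrivial redrawing $v$ gives the nontrivial motion $(0,v)$. Suppose that $G$ is parallel rigid, so that $2|E|\ge 3n-4$. After subtracting a trivial motion we have $\omega_i=\lambda p_i$, and (4) becomes

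$$v_j-v_i-\lambda\,p_i\times p_j\parallel p_j-p_i\qquad\text{for all }ij\in E. \tag{5}$$

If $2|E|=3n-4$, the equations (1) are independent. Then (5) is solvable with $\lambda=1$, which gives a nontrivial motion.

If $2|E|\ge3n-3$, then $G$ contains a circuit. Multiply (5) by its stress $s$ and sum. By (2) we get $\lambda\tau(s,p)=0$, so $\lambda=0$ by Lemma 2. Then $v$ is a redrawing, and the motion is trivial. ∎

## 4 Unique Localizability

### 4.1 Tight sets and ears

**Definition 3.** A nonempty set $X\subset V$ with $|V\setminus X|\ge2$ is *tight* if $2e(X)=3|X|$. An *ear* is a pair of adjacent vertices of degree two whose other neighbors are distinct.

The agents of $X$ have $6|X|$ unknowns and appear in $4e(X)$ scalar measurements. Tightness says that these numbers are equal. Every ear is tight.

**Lemma 3.** *Let $G$ be locally localizable, and let $X\neq\emptyset$ with $|V\setminus X|\ge2$. Then $2e(X)\ge3|X|$. If $X$ is tight, then:*

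1. *$G-X$ is locally localizable;*
2. *no circuit in $G$ contains a vertex of $X$;*
3. *$X$ contains a vertex of degree two, and $X$ is an ear if $|X|=2$.*

**Proof.** The inequality follows from

$$3n-4=r(G)\le r(G-X)+2e(X)\le3(n-|X|)-4+2e(X).$$

In particular, every vertex has degree at least two.

If $X$ is tight, equality holds throughout. So $G-X$ is parallel rigid. Also $2|E(G-X)|\ge3(n-|X|)-3$, which forces $n-|X|\ge3$. Theorem 1 gives (1).

The equality $r(G)=r(G-X)+2e(X)$ says that $G$ and $G-X$ have stress spaces of the same dimension. Every stress of $G$ therefore vanishes on the edges meeting $X$, and Lemma 2 gives (2).

Since $G$ is connected, the degrees in $X$ sum to less than $2e(X)=3|X|$. So one of them is two. If $|X|=2$, then $e(X)=3$, so the two vertices are adjacent and have degree two. They have no common neighbor by (2). ∎

### 4.2 Structure of a second solution

**Lemma 4.** *Let $(Q,q)$ be a solution for a generic placement of any graph $G$. Let $\Pi$ be the partition of $V$ according to the value of $Q_i$, and let $E_\Pi$ be the set of edges joining different classes. Then $(V,E_\Pi)$ is sparse and $2|E_\Pi|\le3(|\Pi|-1)$.*

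**Proof.** See Appendix A.

**Lemma 5.** *Let $G$ be locally localizable and let $(Q,q)$ be a nontrivial solution for a generic placement. Then there is a tight set $X$ such that $(Q,q)$ is trivial on $G-X$.*

**Proof.** Let $\kappa$ be the number of classes of $\Pi$ with at least two vertices. Cover $E$ by these classes and the edges of $E_\Pi$. Lemmas 1 and 4 give

$$3n-4\le2|E_\Pi|+3(n-|\Pi|)-\kappa\le3n-3-\kappa .$$

Hence $\kappa\le1$. If $\kappa=0$, then $E=E_\Pi$ and $G$ is sparse, contrary to Theorem 1. So $\kappa=1$ and equality holds throughout.

Let $X$ be the complement of the one large class. Then $2e(X)=2|E_\Pi|=3|X|$, so $X$ is empty or tight. In either case $G-X$ is parallel rigid. If $\bar Q$ is the common rotation on $G-X$, then $\bar Q^\top q$ is a redrawing of $G-X$ with the same edge directions as $p$. So the solution is trivial on $G-X$. It is nontrivial on $G$, so $X\ne\emptyset$. ∎

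### 4.3 Characterization

It remains to decide which tight sets actually cause ambiguity.

**Lemma 6.** *Let $X$ be an ear of $G$, and let $G-X$ have at least three vertices. Then $G$ is uniquely localizable if and only if $G-X$ is.*

**Proof.** See Appendix B.

**Lemma 7.** *A locally localizable graph that has a tight set but no ear is not uniquely localizable.*

**Proof.** See Appendix C.

**Theorem 2.** *Let $G^\circ$ be obtained from $G$ by deleting ears one after another, in any order, until none remains. Then $G$ is uniquely localizable if and only if*

1. *$G$ is parallel rigid and $2|E|\ge3n-3$, and*
2. *$G^\circ$ has no tight set.*

**Proof.** The measurement map has constant rank near $(I,p)$ when $p$ is generic. The nearby solutions therefore form a manifold whose tangent space is the space of motions. If there is a nontrivial motion, this manifold has dimension greater than seven and contains nontrivial solutions. So condition 1 is necessary, by Theorem 1.

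Assume condition 1. By Lemma 3, each deletion of an ear preserves local localizability. By Lemma 6, $G$ is uniquely localizable if and only if $G^\circ$ is. By Lemmas 5 and 7, this holds if and only if $G^\circ$ has no tight set. ∎

**Corollary 1.** *A graph of minimum degree at least three is uniquely localizable if and only if it is parallel rigid. Every 4-connected graph is uniquely localizable, and hence so is the network obtained from it by choosing any two leaders.*

**Proof.** See Appendix D.

**Remark 1.** The criteria can be tested in polynomial time. Parallel rigidity is decided by the $(3,4)$ pebble game on the graph with every edge doubled [20]. The function $2e(X)-3|X|$ is submodular. Tight sets are found by minimizing it, for each triple of vertices, over the sets that contain the first vertex and avoid the other two.

### 4.4 Leader-follower networks

Let $G_L$ be obtained from $G$ by adding all edges between leaders.

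**Theorem 3.** *The network $(G,L)$ is locally localizable if and only if $G_L$ is parallel rigid. It is uniquely localizable if and only if, in addition, the following holds. After ears consisting of two followers have been deleted for as long as possible, every nonempty set $X$ of remaining followers satisfies $2e(X)>3|X|$.*

**Proof.** Form $G^+$ from $G_L$ by adding a generically placed vertex $0$ adjacent to all leaders. The complete graph $K$ on $L\cup\{0\}$ is locally localizable by Theorem 1. Each of its vertices lies in a triangle, so it is uniquely localizable by Lemmas 3 and 5.

Every motion or solution of $G^+$ can thus be normalized, by a trivial one, so that it fixes $K$. Conversely, a motion or solution of $G$ that fixes $L$ extends to $G^+$ by fixing $0$. So $(G,L)$ is locally or uniquely localizable exactly when $G^+$ is.

A redrawing of $G_L$ is trivial on $L$ and extends uniquely to $0$. Hence $G^+$ is parallel rigid if and only if $G_L$ is. In that case the edge count of Theorem 1 is automatic, because $G^+$ contains a circuit. Finally, by Lemma 3(2), tight sets and ears consist of followers at every stage of the deletion. Theorems 1 and 2 now give the result. ∎

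If all orientations are known, the positions are determined exactly when no nonzero redrawing vanishes on $L$, that is, when $G_L$ is parallel rigid. Every tight set contains a follower of degree two, so we obtain the following.

**Corollary 2.** *Suppose that every follower has at least three neighbors. Then the measurements determine all poses uniquely if and only if they would determine the positions with all orientations known.*

## 5 Examples

**Fewest links.** Let $f$ be the number of followers. The networks of [1] have at least $2f$ edges meeting followers. By Lemma 3 applied to $G^+$, at least $\lceil3f/2\rceil$ are necessary. This number also suffices for unique localizability. If $f$ is odd, join one follower to two leaders. Then add the other followers in pairs, as ears.

**Small graphs.** The 4-cycle is parallel rigid but not locally localizable. Every circuit is uniquely localizable, by Theorem 1 and Lemmas 2, 3 and 5. This includes the triangle-free graph $K_{2,3}$.

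**Connectivity three is not enough.** Replace each vertex of $K_{3,3}$ by a triangle to obtain a 3-connected cubic graph on 18 vertices. Its six triangles and nine other edges give $r\le48<50$. It is therefore not even locally localizable.

**Locally but not uniquely localizable.** Join followers $4,5,6$ to leaders $1,2,3$, respectively, and join all three to follower $7$. The followers form a tight set containing no ear. Place the leaders at $(-1,3,0)$, $(3,4,1)$ and $(-1,-3,1)$, and consider two placements of the followers.

| | agent 4 | agent 5 | agent 6 | agent 7 |
|---|---|---|---|---|
| $p$ | $(1,2,0)$ | $(4,2,1)$ | $(1,-2,1)$ | $(0,0,0)$ |
| $q$ | $(9,-2,0)$ | $(6,-2,1)$ | $(9,2,1)$ | $(10,0,0)$ |

Each leader sees the same direction in both placements. Agents $4,5,6$ see a right angle in both. The directions at agent $7$ differ by the rotation $\operatorname{diag}(-1,-1,1)$. So, with suitable orientations, all measurements coincide.

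At $p$, the planes of the three two-edge paths have the independent normals $(0,0,1)$, $(2,1,-10)$ and $(-1,2,5)$. Hence no nonzero redrawing vanishes on the leaders, and the network is locally localizable. By Step 6 of Appendix C, the ambiguity persists at all placements near $q$.

## 6 Conclusion

We have characterized the graphs, with or without leaders, for which mutual body-frame directions determine generic poses in $\mathbb R^3$ locally and uniquely. The results concern the information in the measurements and do not supply an estimator. For a locally localizable graph that fails the criterion of Theorem 2, ambiguity is proved on a nonempty open set of placements, and is not claimed at every generic placement. Networks with one-way measurements are not covered.

## Appendix A. Proof of Lemma 4

The placements that have a solution with partition $\Pi$ form a semialgebraic set defined over $\mathbb Q$. This set contains a generic point. So on some open set of placements we can choose such a solution $(Q,q)$ as a $C^1$ function of $p$. The conclusion involves only $G$ and $\Pi$, so we may take $p$ to be a generic point of this open set. Write $b_{ij}=b_{ij}(p)$, $b'_{ij}=b_{ij}(q)$ and $\ell_{ij}=\|p_j-p_i\|$.

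Call a family of vectors $s_{ij}=-s_{ji}\perp b'_{ij}$, indexed by $E_\Pi$, *balanced* if its sum over the edges leaving each class is zero. For such a family put

$$t_{ij}=b'_{ij}\times s_{ij},\qquad g_{ij}=(Q_i-Q_j)^\top t_{ij}/\ell_{ij}.$$

Then $b'_{ij}\times t_{ij}=-s_{ij}$ and $g_{ji}=-g_{ij}$. Also $g_{ij}\perp b_{ij}$ by (3).

The distinct rotations $Q_i^\top$ and $Q_j^\top$ agree on $b'_{ij}$, so they cannot agree on a nonzero vector orthogonal to it. Thus $s_{ij}\ne0$ implies $g_{ij}\ne0$.

**Step 1: $g$ is a stress at $p$.** Vary $p$ with an arbitrary velocity $v$, and write $\dot Q_i=\omega_i^\wedge Q_i$. The vectors $\omega_i$ are constant on each class. Differentiate the identity $(Q_i-Q_j)(p_j-p_i)=0$ and divide by $\ell_{ij}$:

$$(\omega_i-\omega_j)\times b'_{ij}+(Q_i-Q_j)(v_j-v_i)/\ell_{ij}=0 .$$

The inner product with $t_{ij}$ gives

$$g_{ij}\cdot(v_j-v_i)=(\omega_i-\omega_j)\cdot s_{ij}.$$

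The right side sums to zero over $E_\Pi$, because $s$ is balanced. Since $v$ is arbitrary, $g$ satisfies (2).

**Step 2: if $s$ is a stress at $q$, then $g$ has zero twist.** Since $b_{ij}=Q_i^\top b'_{ij}=Q_j^\top b'_{ij}$, we have $b_{ij}\times\ell_{ij}g_{ij}=-(Q_i-Q_j)^\top s_{ij}$. Therefore

$$g_{ij}\cdot(p_i\times p_j)=p_i\cdot(b_{ij}\times\ell_{ij}g_{ij})=s_{ij}\cdot(Q_jp_i-Q_ip_i)=s_{ij}\cdot(Q_jp_j-Q_ip_i).$$

The last equality holds because $Q_j(p_j-p_i)\parallel b'_{ij}$. Summing, and using (2) with $x_i=Q_ip_i$, gives $\tau(g,p)=0$.

**Step 3: counting.** Suppose that $E_\Pi$ contains a circuit $C$. It has $2|E(C)|>3|V(C)|-4$, so $(C,q)$ has a nonzero stress $s$, whether or not $q$ is generic. Extended by zero, $s$ is balanced. Then $g$ is a nonzero stress of $(C,p)$ with zero twist, contrary to Lemma 2. Hence $(V,E_\Pi)$ is sparse.

By Lemma 1, $(V,E_\Pi)$ has no nonzero stress at $p$. By Step 1, there is then no nonzero balanced family. Balance imposes at most $3(|\Pi|-1)$ independent linear conditions on a space of dimension $2|E_\Pi|$. The inequality follows. ∎

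## Appendix B. Proof of Lemma 6

Let $X=\{u,w\}$, and let $j,u,w,k$ be the path through the ear. Put $D=p_k-p_j$ and

$$\beta_1=b_{ju}(p),\qquad\beta_2=b_{uw}(p),\qquad\beta_3=b_{wk}(p).$$

**Step 1: adding an ear preserves uniqueness.** Let $G-X$ be uniquely localizable, and let $(Q,q)$ be a solution for a generic $p$. After a similarity, it agrees with $(I,p)$ on $G-X$. The outer edges of the path then keep the directions $\beta_1$ and $\beta_3$.

The middle direction $\beta_2'=b_{uw}(q)$ has the same inner products with $\beta_1,\beta_3$ as $\beta_2$ has. So $\beta_2'\cdot\nu=\pm\beta_2\cdot\nu\neq0$, where $\nu=\beta_1\times\beta_3$. The number $D\cdot\nu$ is a positive multiple of both $\beta_2\cdot\nu$ and $\beta_2'\cdot\nu$. Hence $\beta_2'=\beta_2$.

The three directions are independent, so $D$ determines the three lengths, and $q=p$. Each of $Q_u,Q_w$ fixes two independent vectors, and so equals $I$.

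**Step 2: adding an ear preserves ambiguity.** Let $(Q,q)$ be a nontrivial solution for a generic placement of $G-X$. Put $D'=q_k-q_j$ and $M=Q_j^\top Q_k$. We choose the ear so that the solution extends.

Take a unit vector $\beta_3$ parallel to neither $D$ nor $Q_k^\top D'$, and not fixed by $M$ unless $M=I$. Take a unit vector $\beta_1\perp(I-M)\beta_3$ outside the two planes

$$\operatorname{span}(\beta_3,D)\quad\text{and}\quad\operatorname{span}(M\beta_3,Q_j^\top D').$$

This is clearly possible if $M=I$. If $M\ne I$, it is possible because the plane orthogonal to $(I-M)\beta_3$ contains neither $\beta_3$ nor $M\beta_3$.

Put $\beta_1'=Q_j\beta_1$ and $\beta_3'=Q_k\beta_3$. Then $\beta_1'\cdot\beta_3'=\beta_1\cdot\beta_3$. The planes $\operatorname{span}(\beta_1,\beta_3)$ and $\operatorname{span}(\beta_1',\beta_3')$ have unit normals $\nu,\nu'$ with $\nu\cdot D>0$ and $\nu'\cdot D'>0$. For small $\varepsilon>0$ set

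$$\beta_2=N(\varepsilon\nu-\beta_1-\beta_3),\qquad\beta_2'=N(\varepsilon\nu'-\beta_1'-\beta_3').$$

The triples $(\beta_1,\beta_2,\beta_3)$ and $(\beta_1',\beta_2',\beta_3')$ are bases with the same inner products. Writing $D=x\beta_1+y\beta_3+h\nu$ with $h>0$, we have

$$D=(x+h/\varepsilon)\beta_1+(h/\varepsilon)(\varepsilon\nu-\beta_1-\beta_3)+(y+h/\varepsilon)\beta_3 .$$

All coefficients are positive for small $\varepsilon$, and the same holds for $D'$. These expansions define $p_u,p_w,q_u,q_w$, far from all other points. The angles at $u$ and $w$ agree in the two placements, so suitable rotations $Q_u,Q_w$ exist.

Now perturb $p_u,p_w$. The conditions on $\beta_2'$ are

$$\beta_2'\cdot\beta_1'=\beta_2\cdot\beta_1,\qquad\beta_2'\cdot\beta_3'=\beta_2\cdot\beta_3,\qquad\|\beta_2'\|^2=1 .$$

Their gradients in $\beta_2'$ are independent, so they remain solvable, and the coefficients of $D'$ remain positive. We may therefore take the whole placement $p$ generic. ∎

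## Appendix C. Proof of Lemma 7

We first show that a vertex of degree two can be fitted to two placements at once.

**Lemma 8.** *Let $(Q,q)$ be a solution for a placement $p$, with $Q_j\ne Q_k$. Let $a$ be a unit vector with $Q_ja=Q_ka=:a'$. Suppose that $D=p_k-p_j$ is not parallel to $a$, and that $D'=q_k-q_j$ is not parallel to $a'$. Add a new vertex $u$ adjacent to $j$ and $k$. Then the placement and the solution extend to $u$, with $b_{ju}(p)$ arbitrarily close to $a$.*

**Proof.** We seek $p_u=p_j+\beta/\varepsilon$ and $q_u=q_j+Q_j\beta/\varepsilon'$, with $\beta$ a unit vector and $\varepsilon,\varepsilon'>0$ small. The measurement at $j$ then agrees. The measurement at $k$ agrees if

$$Q_kN(\beta-\varepsilon D)=N(Q_j\beta-\varepsilon'D').$$

This holds at $(\beta,\varepsilon,\varepsilon')=(a,0,0)$. Near that point it is equivalent to its projection on $a'^\perp$. The derivative in $\beta$ is $Q_k-Q_j:a^\perp\to a'^\perp$, which is invertible. The implicit function theorem gives a continuous solution $\beta(\varepsilon,\varepsilon')$ with $\beta(0,0)=a$.

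It remains to match the angles at $u$, that is, to make

$$\angle(\beta,\beta-\varepsilon D)-\angle(Q_j\beta,Q_j\beta-\varepsilon'D')$$

vanish. For small $\delta>0$, this function is positive at $(\varepsilon,\varepsilon')=(\delta,0)$ and negative at $(0,\delta)$. It therefore vanishes at an interior point of the segment joining them, and there a suitable $Q_u$ exists. For small $\delta$, the points $p_u$ and $q_u$ are far from all other points. ∎

Now let $G$ be as in Lemma 7. Choose an inclusion-minimal tight set $X$ and put $B=V\setminus X$. The size of $X$ is even and $X$ is not an ear, so $|X|\ge4$. By Lemma 3, some $u\in X$ has exactly two neighbors $j,k$.

Let $H$ be the graph on $V\setminus\{u\}$ formed by the edges that meet $X$ but not $u$. Let $\bar H$ be obtained from $H$ by identifying all of $B$ to one vertex $o$. We shall move $G-u$ with $B$ fixed, and then restore $u$ by Lemma 8.

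**Step 1: $H$ and $\bar H$ are sparse, and $\bar H+jk$ is a simple graph containing a circuit.** The graph $H$ is sparse by Lemma 3(2).

For a nonempty proper subset $S$ of $X$, let $\iota(S)$ count the edges that meet $S$ and have both ends in $S\cup B$. Then $\iota(S)=e(X)-e(X\setminus S)$. By minimality, $2e(X\setminus S)>3|X\setminus S|$. Hence

$$2\iota(S)\le3|S|-1=3(|S|+1)-4 . \tag{6}$$

The case $|S|=1$ shows that no vertex of $X$ has two neighbors in $B$. So $\bar H$ is simple, and $j,k$ are not both in $B$. Say $k\in X$. If $j\in B$, the case $S=\{u,k\}$ shows that $k$ has no neighbor in $B$. If $j\in X$, then $j$ and $k$ are nonadjacent, because no triangle meets $X$. In both cases $jk$ is a new edge, and $\bar H+jk$ is simple.

Inequality (6) and the sparsity of $H$ show that $\bar H$ is sparse. It has $|X|$ vertices and $2|E(\bar H)|=3|X|-4$. So $\bar H+jk$ contains a circuit, and each of its circuits contains $jk$.

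**Step 2: the redrawing $z$.** Let $p$ be generic and put $D=p_k-p_j$. Since $G$ is parallel rigid and $|B|\ge2$, no nonzero redrawing of $G$ vanishes on $B$. So, with $x=0$ on $B$, the $3|X|$ equations (1) on the edges meeting $X$ are independent.

Deleting $u$ removes four equations and three unknowns. Hence the redrawings of $(H,p)$ that vanish on $B$ are the multiples of one redrawing $z\ne0$. Put $Z=z_k-z_j$.

The vectors $D$ and $Z$ are independent. Indeed, if $Z=\lambda D$, then setting $z_u=z_j+\lambda(p_u-p_j)$ would extend $z$ to a redrawing of $G$.

Regard $z$ as a map on the vertices of $\bar H$, with $z_o=0$. We claim that *$z$ is a placement, and the conclusion of Lemma 2 holds at $z$ for every circuit of $\bar H+jk$.*

Describe the line of an edge vector $(\xi_1,\xi_2,\xi_3)$ by its slopes $\xi_2/\xi_1$ and $\xi_3/\xi_1$. The vanishing of their differentials is the system (1). By Lemma 1 and the Jacobian criterion, the slopes of a sparse graph at a generic placement are algebraically independent over $\mathbb Q$.

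Apply this to $(H,p)$ and to $(\bar H,\tilde z)$, where $\tilde z$ is any generic placement of $\bar H$. We obtain an isomorphism $\sigma$ between the two fields generated by the slopes, which matches the slopes edge by edge. Scale $z$ so that its coordinates lie in the first field. The map $\sigma$ carries the linear system defining $z$ to the system for redrawings of $(\bar H,\tilde z)$ that vanish at $o$. Hence $\sigma(z)$ is a nonzero multiple of $(\tilde z_i-\tilde z_o)_i$. Distinctness of points and the conclusion of Lemma 2 are preserved by translations, scalings and field isomorphisms. This proves the claim.

**Step 3: a curve of orientations.** Put $Q_i=\exp(\theta_i^\wedge)$, with $\theta_i$ small and $\theta_i=0$ on $B$. By the Baker–Campbell–Hausdorff formula, $Q_h^\top Q_i=\exp(\varphi_{hi}^\wedge)$, where

$$\varphi_{hi}=\theta_i-\theta_h-\tfrac12\theta_h\times\theta_i+O(\|\theta\|^3).$$

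The equation $Q_hb_{hi}(p)=Q_ib_{hi}(p)$ is equivalent to $\varphi_{hi}\parallel b_{hi}(p)$. Impose it on all edges of $H$. The linearization is the system defining $z$, whose equations are independent. So there is an analytic curve of solutions

$$\theta(t)=tz+\tfrac12t^2y+O(t^3),\qquad y=0\text{ on }B.$$

The terms of order $t^2$ give

$$y_i-y_h-z_h\times z_i\parallel z_i-z_h\qquad\text{for all }hi\in E(H). \tag{7}$$

Here we used that $z_i-z_h$ is a nonzero multiple of $b_{hi}(p)$. For the pair $j,k$ we have

$$\varphi_{jk}(t)=tZ+\tfrac12t^2W+O(t^3),\qquad W=y_k-y_j-z_j\times z_k. \tag{8}$$

**Step 4: we may assume that $\det(D,Z,W)\ne0$.** Let $C$ be any circuit of $\bar H+jk$, and let $s$ be a nonzero stress of $(C,z)$. Equation (2) with $x=y$, together with (7), gives $\tau(s,z)+s_{jk}\cdot W=0$. By Step 2,

$$s_{jk}\cdot W\ne0,\qquad s_{jk}\cdot Z=0. \tag{9}$$

In particular, $Z\times W\ne0$. There are two cases.

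*Suppose that $H+jk$ contains a circuit $C$*, with $m$ vertices. It contains $jk$, and $2|E(C-jk)|=3m-5$. If $C$ had two vertices in $B$, the image of $C-jk$ in $\bar H$ would have at most $m-1$ vertices and would violate sparsity. So $C$ is also a circuit of $\bar H+jk$.

Let $s$ be a nonzero stress of $(C,p)$. Equation (2) with $x=z$ gives $s_{jk}\cdot Z=0$, so $s$ is also a stress of $(C,z)$. Thus $s_{jk}$ is orthogonal to the independent vectors $D$ and $Z$, but not to $W$, by (9). Hence $\det(D,Z,W)\ne0$.

*Suppose instead that $H+jk$ is sparse*, and that $\det(D,Z,W)=0$. The equations (1) for $H+jk$ are independent at $p$. So there is a redrawing $x$ of $(H,p)$ with $x_k-x_j=Z\times W+cD$ for some $c$.

Replace $p$ by $p+\varepsilon x$ on $V\setminus\{u\}$, for small $\varepsilon>0$. The edge directions of $H$ do not change, so neither do $z$, $\theta(t)$, $Z$ and $W$. The determinant becomes $\varepsilon\|Z\times W\|^2\ne0$. Genericity of $p$ is not needed below.

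**Step 5: two placements with the same measurements.** Consider the linear equations

$$q_i-q_h\parallel Q_h(t)\,b_{hi}(p)\quad(hi\in E(H)),\qquad q=p\text{ on }B.$$

At $t=0$ their coefficient matrix has independent rows, and $p$ solves them. So for small $t$ they have a solution $q(t)$ that tends to $p$ as $t\to0$. For small $t$ the points remain distinct and no edge is reversed. Nothing changes inside $B$. Hence $(Q(t),q(t))$ is a solution for $p$ on $G-u$.

By (8),

$$\det(D,Z,\varphi_{jk}(t))=\tfrac12t^2\det(D,Z,W)+O(t^3),$$

which is nonzero for small $t>0$. So $Q_j\ne Q_k$, and $a=N(\varphi_{jk}(t))$ satisfies $Q_ja=Q_ka$ and $\det(D,Z,a)\ne0$. In particular, $D$ is not parallel to $a$. As $t\to0^+$, we have $Q_ja\to N(Z)$ and $q_k-q_j\to D$, so these two vectors are not parallel for small $t$.

Fix such a $t$. Lemma 8 extends $p$ and $(Q,q)$ to $G$, with $\det(D,Z,b_{ju}(p))\ne0$.

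At this placement, no nonzero redrawing $x$ of $G$ vanishes on $B$. Indeed, such a redrawing equals $cz$ on $H$ for some $c$. The two edges at $u$ force $cZ\in\operatorname{span}(D,b_{ju}(p))$, so $c=0$. These two edges are not parallel, so $x_u=0$ as well.

**Step 6: the ambiguity holds on an open set.** Consider the map from the poses of $X$ to the measurements on the edges meeting $X$, with the poses of $B$ as parameters. Its domain and target both have dimension $6|X|=4e(X)$.

The kernel of its differential at $(I,p)$ consists of the motions $(\omega,v)$ that vanish on $B$. In such a motion $\omega$ is a redrawing, so $\omega=0$. Then $v$ is a redrawing, so $v=0$. The differential is therefore invertible.

The poses $(Q,q)$ and $(I,p)$ agree on $B$ and give the same measurements. Let $\tilde q$ be any placement close enough to $q$. By the implicit function theorem, there are poses $(\tilde R,\tilde p)$ close to $(I,p)$ that agree with $(Q,\tilde q)$ on $B$ and give the same measurements as $(Q,\tilde q)$.

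Thus $((\tilde R_iQ_i^\top)_i,\tilde p)$ is a solution for $\tilde q$. It is nontrivial, because its rotations at $j$ and $k$ are close to the distinct rotations $Q_j^\top$ and $Q_k^\top$. Taking $\tilde q$ generic proves the lemma. ∎

## Appendix D. Proof of Corollary 1

Let $G$ be parallel rigid with minimum degree at least three. Then $2|E|\ge3n$, and $G$ has no tight set by Lemma 3(3). The first assertion follows from Theorem 2.

Now let $G$ be 4-connected. It suffices to show that $G$ is parallel rigid. Take a family $(U_a)$ as in Lemma 1. If some $U_a$ equals $V$, the sum in that lemma is at least $3n-4$. Suppose that none does.

Call a vertex *shared* if it lies in at least two of the sets. If $U_a$ has an unshared vertex, then the shared vertices of $U_a$ separate it from $V\setminus U_a$. So every $U_a$ has at least $\min(4,|U_a|)$ shared vertices.

Distribute the amount $3|U_a|-4$ by giving $3$ to each vertex of $U_a$ and taking $4$, in equal parts, from its shared vertices. A shared vertex receives $1$ from a set of size two, $5/3$ from a set of size three, and at least $2$ from a larger set.

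An unshared vertex receives $3$, and a vertex in three or more sets receives at least $3$. If a vertex lies in exactly two sets, their sizes sum to at least six, because its degree is at least four. It then also receives at least $3$. The total is at least $3n$, so $r(G)=3n-4$ by Lemma 1.

Finally, a trivial solution that fixes the poses of two agents equals $(I,p)$. This gives the assertion about leaders. ∎
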